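# Overlap centrality in the rank-based supplanting process at arbitrary supplanting rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimomura, Ishitsuka and Ohta introduced a lattice model of supplanting among ranked agents. They showed that overlap centrality becomes perfectly correlated with rank as the supplanting rate $p$ tends to zero, provided that a certain coefficient does not vanish. For the Potts energy, we verify this condition for all but finitely many couplings $\beta$, prove their conjecture that the correlation jumps at $\beta=0$, and compute the crossover function. We then remove the restriction to small $p$. For every $p>0$, every ring of odd length, and every $\beta$ below an explicit positive threshold, we obtain the centrality profile of a large group in closed form. It is independent of $p$, and its correlation with rank is never perfect. On three sites, the correlation jumps at $\beta=3/(4\log 2)$ for every $p>0$.

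## I. Introduction

Lattice models in which particles carry priorities are a standard setting for the study of nonequilibrium steady states [1,2]. In network theory, the importance of an element is often measured by the total weight of its links [3]. Shimomura, Ishitsuka and Ohta [4] connected these subjects through a model of Japanese macaques, in which an arriving agent may expel an agent of lower rank. They defined the overlap centrality $O_i$ as the mean number of companions of the agent of rank $i$.

Their main result, for any permutation-symmetric energy and a fixed number $N$ of agents, is
$$O_i=\text{const}+p\,(\mathcal B_2-\mathcal B_1)\,i+\mathcal O(p^2).\tag{1}$$
Hence the correlation coefficient $\phi$ of $O_i$ and $i$ tends to $\pm1$ as $p\to0$, provided that $\mathcal B_1\ne\mathcal B_2$. They evaluated these coefficients analytically only at $\beta=0$, where the condition fails. For the Potts energy they conjectured that the limit of $\phi$ is discontinuous there. They also asked whether perfect correlation, a jump of $\phi$, and the condensation transition survive at nonzero $p$. To our knowledge, Ref. [4] is the only earlier analysis of the model.

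In this paper we extend Eq. (1) to all orders, prove the conjecture, and compute the large-group profile at arbitrary $p$.

The symmetry arguments develop those of Ref. [4]. For large $N$ we use the ideas of mean-field limits [5], linear equations for stationary covariances [6], fluid limits [7], and Dobrushin's coupling method [8]. The finite-dimensional results of Refs. [5,6] do not apply directly, because every agent has its own type and the supplanting rates are not bounded uniformly in $N$. We therefore prove the required estimates.

Section II defines the model. Section III treats weak supplanting, and Section IV treats large groups at arbitrary $p$. Section V discusses what remains open. Technical estimates are given in two appendices.

## II. Model

### A. Dynamics

Agents $i=1,\dots,N$ have positions $x_i\in X=\mathbb Z/L\mathbb Z$, where $N,L\ge3$. Agent $1$ has the highest rank. Let $n_x$ be the number of agents at $x$, and let the energy $E$ be invariant under permutations of the agents.

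We use the generator $\mathcal L=2N(T-1)$, where $T$ is the transition operator of Ref. [4]. This leaves the stationary distribution $\pi$ unchanged. The rules are as follows.

1. Each agent hops to each neighboring site at rate $\sigma(-\beta\,\delta E)$, where $\sigma(t)=1/(1+e^{-t})$ and $\delta E$ is the energy change.
2. If the target site holds $s$ agents of lower rank, at most one of them is supplanted in the same jump. Each is chosen with probability $p/(1+ps)$, and the chosen agent moves left or right with equal probability.

The Potts energy is
$$E=-\frac K{2N}\sum_xn_x^2,\qquad K=\frac{2(L-1)\log(L-1)}{L-2}.$$
In this case we put $\theta=K\beta$ and $b=\theta/N$. The hopping rate from $x$ to $y$ is then
$$c_{xy}=\sigma\big(b(n_y-n_x+1)\big).\tag{2}$$

### B. Overlap centrality

Brackets denote averages over $\pi$. The overlap centrality is $O_i=\langle n_{x_i}\rangle-1$, and $\phi$ is the Pearson correlation coefficient of the $N$ pairs $(i,O_i)$.

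For functions on $X$ we write $(Pf)_x=(f_{x-1}+f_{x+1})/2$, $\Delta=P-1$, and $|f|=\max_x|f_x|$. The operator $\Delta_j$ is $\Delta$ acting on the variable $x_j$.

## III. Analytic results for weak supplanting

The goal of this section is to determine the behavior of $\phi$ near $p=\beta=0$. The first two subsections hold for every permutation-symmetric energy.

### A. Rank dependence at all orders

**Proposition 1.** *The coefficient of $p^r$ in $O_i$ is a polynomial in $i$ of degree at most $r$.*

*Proof.* After a hop of agent $a$, supplanting changes the expectation of a function $f$ by
$$\sum_{j>a}\frac{p\,\delta(x_a,x_j)}{1+p\sum_{l>a}\delta(x_a,x_l)}\,\Delta_jf .$$
In its expansion, each power of $p$ carries one inequality between ranks. All other ingredients of the perturbation series for $\pi$ are covariant under permutations. The coefficient of $p^r$ in $O_i$ is therefore a finite combination of sums over labels, each restricted by $r$ inequalities, whose summands depend only on the pattern of equalities among the labels and $i$.

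By Möbius inversion on set partitions, such a summand is a linear combination of products of Kronecker deltas. After identifying labels, we have to count the labelings of a directed graph with $r$ edges that increase along each edge and give a marked vertex the label $i$.

Only the component of the marked vertex contributes a dependence on $i$, and it has at most $r$ other vertices. Sorting its labelings by relative order gives terms $\binom{i-1}{s}\binom{N-i}{t}$ with $s+t\le r$. ∎

### B. Exchange identity

Call a function *odd* if it changes sign when $x_i$ and $x_{i+1}$ are exchanged. Let $\mathcal L'$ be the generator in which agent $i$ disregards agent $i+1$ in rule 2. It is irreducible and commutes with the exchange. Thus every odd $g$ has a unique odd solution $w$ of $-\mathcal L'w=g$.

**Proposition 2.** *For every $p\ge0$ and every odd $g$,*
$$\langle g\rangle=\sum_{\epsilon,\epsilon'=\pm1}\Big\langle\delta(x_i+\epsilon,x_{i+1})\,\frac{p\,c}{2(1+ps)}\,w(\boldsymbol x^{\epsilon\epsilon'})\Big\rangle.\tag{3}$$
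*Here $c$ and $s$ are the rate and the number in rules 1 and 2 for the hop of $i$ by $\epsilon$. In $\boldsymbol x^{\epsilon\epsilon'}$, agent $i$ has moved by $\epsilon$ and agent $i+1$ by $\epsilon'$.*

*Proof.* Stationarity gives $\langle g\rangle=\langle(\mathcal L-\mathcal L')w\rangle$. The generators differ only when $i$ hops onto the site of $i+1$. After such a jump the two agents share a site, so that $w=0$, unless $i+1$ is supplanted. ∎

### C. Jump of $\phi$ for the Potts energy

From here on, $E$ is the Potts energy.

**Theorem 1.** *Fix $N,L\ge3$ and put $\iota=i-(N+1)/2$. As $(p,b)\to0$,*
$$O_i=\text{const}+\frac p{4L^3}\Big\{(N-2)\big[(2L-3)p-(3L-4)b\big]\iota-(L-1)p\,\iota^2\Big\}+\mathcal O\big(p(p+|b|)^2\big),\tag{4}$$
*where the constant does not depend on $i$. Moreover:*

*(a) $\lim_{p\to0}\phi=\pm1$ for all but finitely many $\beta$.*

*(b) $\lim_{p\to0}\phi=-\operatorname{sgn}\beta$ for all sufficiently small $\beta\neq0$.*

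*(c) Along $b=tp$, with $\Lambda=(N-2)[2L-3-(3L-4)t]$,*
$$\lim_{p\to0}\phi=\frac{\Lambda}{\sqrt{\Lambda^2+(L-1)^2(N^2-4)/15}}.\tag{5}$$

Part (b) proves the conjecture of Ref. [4]. Part (c) with $t=0$ shows that the limit at $\beta=0$ lies strictly between $0$ and $1$.

*Proof.* Let $\mathcal N=\sum_{a<j}\delta(x_a,x_j)$. A subscript $0$ refers to $p=b=0$, where $\pi$ is uniform and $\mathcal L_0=\sum_j\Delta_j$. To first order,
$$\pi\propto1+(b-p/2)\mathcal N.\tag{6}$$
The term in $b$ comes from the Gibbs weight. The term in $p$, also found in Ref. [4], follows from
$$\langle(\partial_p\mathcal L)f\rangle_0=\sum_{a<j}\langle\delta(x_a,x_j)\Delta_jf\rangle_0=\tfrac12\langle\mathcal N\mathcal L_0f\rangle_0 .$$

Apply Eq. (3) to $g=n_{x_{i+1}}-n_{x_i}$ and divide by $p$. Both $w$ and the weights are analytic near $p=b=0$. At zeroth order, $\boldsymbol x^{\epsilon\epsilon'}$ is weighted uniformly, with total mass $1/L$, over the configurations in which $i$ and $i+1$ are adjacent. This weight annihilates every odd function. Hence we need only $w_0$ and the first-order correction to the weight.

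If $2\Delta\mathcal G=1/L-\delta(\cdot,0)$, then
$$w_0=\sum_{j\ne i,i+1}\big[\mathcal G(x_{i+1}-x_j)-\mathcal G(x_i-x_j)\big].$$
Writing $y$ for the target site, we obtain
$$\frac12\sum_{\epsilon'}w_0(\boldsymbol x^{\epsilon\epsilon'})=-\frac12\sum_{j\ne i,i+1}\Big[\delta(x_j,y)-\frac1L\Big].\tag{7}$$

For fixed $y$ and $\epsilon$, the relative correction to the weight comes from Eq. (6), Eq. (2) and the factor $1/(1+ps)$. Constants, and terms $\delta(x_j,x_l)$ with $j,l\ne i,i+1$, are orthogonal to Eq. (7). The remaining terms are
$$\sum_{j\ne i,i+1}\Big[\Big(\frac{3b-p}2-p\,\mathbf 1_{j>i+1}\Big)\delta(x_j,y)+\frac{b-p}2\,\delta(x_j,y-\epsilon)\Big].$$
Their two deltas have covariances $(L-1)/L^2$ and $-1/L^2$ with $\delta(x_j,y)$. Therefore, up to the stated error,
$$O_{i+1}-O_i=\frac p{4L^3}\Big\{p(L-2)(i-1)+p(3L-4)(N-i-1)-b(3L-4)(N-2)\Big\}.$$
Summation gives Eq. (4). In particular,
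$$\mathcal B_2-\mathcal B_1=-\frac{(N-2)(3L-4)}{4L^3}\,b+\mathcal O(b^2),$$
which proves (b).

All rates are rational in $p$ and $e^b$. Hence $\mathcal B_2-\mathcal B_1$ is a nonzero rational function of $e^b$, which proves (a). Finally, $\iota$ and $\iota^2$ are uncorrelated and $\operatorname{Var}\iota^2/\operatorname{Var}\iota=(N^2-4)/15$. This proves (c). ∎

## IV. Analytic results for arbitrary supplanting rate

We now fix $L$, $\beta$ and $p>0$, and let $N\to\infty$. Constants may depend on these three parameters only. The symbol $\mathcal O^*$ means $\mathcal O$ up to a fixed power of $\log N$. A quantity is *negligible* if it decays faster than every power of $N$.

### A. Limit profile

Define
$$\theta_*=\min_{0<\mu<1}\frac1\mu\log\Big(1+\frac{2L\mu}{1-\mu}\Big).\tag{8}$$
Appendix A shows that $4-2/L\le\theta_*<2L$. For $\theta<\theta_*$ and $k=2\pi j/L$, $1\le j\le L-1$, put
$$\alpha=\frac\theta L,\qquad\kappa=\frac{1-\alpha}{1-\alpha/2},\qquad\nu_k=(1+\cos k)\Big(1-\frac\alpha2\Big),$$
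$$\psi_k(z)=\frac1{1+\nu_k}\Big(1+\frac z{1+\nu_k}\Big)^{-1-\cos k},\qquad F(z)=\frac1L\sum_{k\ne0}\Big[\int_0^z\psi_k(t)\,dt-\psi_k(z)\Big].\tag{9}$$
We call $m=N+1-i$ the *level* of agent $i$, and set $z_m=\log(N/m)$.

**Theorem 2.** *Let $L$ be odd, $p>0$ and $K\beta<\theta_*$. Then*
$$O_i=\frac NL-1+\frac{L-1}{L(1-\alpha/2)}+\kappa F(z_m)+r_i,\tag{10}$$
*where $r_i=\mathcal O^*(N^{1/2}m^{-2/3})$ and $N^{-1}\sum_ir_i^2\to0$. If $K\beta\ne L$, then*
$$\lim_{N\to\infty}\phi=\operatorname{sgn}(L-K\beta)\,\Phi,\qquad\Phi=\frac{-\sqrt{12}\int_0^\infty e^{-2z}F(z)\,dz}{\big(\int_0^\infty e^{-z}F(z)^2\,dz\big)^{1/2}}\in(0,1).\tag{11}$$

The theorem covers every repulsive coupling. It has three consequences for the questions of Ref. [4].

*Perfect correlation fails.* Since $\Phi<1$, no fixed repulsion gives perfect correlation in a large group. As $\beta\to-\infty$, the $k$th bracket in Eq. (9), multiplied by $1+\nu_k$, tends to $z-1$ and is bounded by $1+z$ in modulus. Dominated convergence gives $\Phi\to\sqrt3/2$.

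*The correlation jumps at every $p>0$ when $L=3$.* Here $\theta_*\ge10/3>L$, and $\Phi$ is positive and continuous at $\alpha=1$. The limit of $\phi$ therefore jumps from a positive to a negative value at $\beta=3/(4\log2)\approx1.08$. For no odd $L$ does it jump near $\beta=0$.

*Supplanting can remove the condensate.* At $p=0$ and $\beta>1$, the vector $n/N$ concentrates on $L$ nonuniform vectors [9]. For $L=3$ and $1<\beta<5/(6\log2)\approx1.20$, Lemma 1 below shows that it concentrates on the uniform vector for every $p>0$.

The rest of this section proves Theorem 2.

### B. Drift of the occupation numbers

From now on, agents are indexed by level. Let $\xi^m\in\mathbb R^X$ be the indicator of the position of level $m$, and define
$$\eta^m=\sum_{l\le m}\xi^l,\qquad u^m=\frac Lm\eta^m-1.$$
Thus $\eta^N=n$ and $|u^m-u^{m-1}|=\mathcal O(1/m)$. For a block $B$ of consecutive levels, define $\eta^B$ and $u^B$ in the same way. A block with top level $m$ is *short* if $|B|\le\lceil m^{1/3}\rceil$.

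Products and quotients of vectors are taken sitewise. Put $q=1/p$ and
$$(If)_y=\sum_{x=y\pm1}c_{xy}f_x,\qquad(Hf)_y=(If)_y-f_y\sum_{x=y\pm1}c_{yx},$$
$$d^m=\sum_{a>m}\frac{I\xi^a}{q+\eta^{a-1}},\qquad e^m=\sum_{a\le m}\frac{q\,I\xi^a}{q+\eta^{a-1}}.$$
Level $m$ is supplanted at rate $d^m_y$ when it is at $y$. Levels up to $m$ hop to $y$ without supplanting anyone at total rate $e^m_y$. Note that $0\le e^m\le m$ and $e^m+qd^m=e^N$.

The rules give $\mathcal L\xi^m=H\xi^m+\Delta(d^m\xi^m)$. Summing over levels, we find
$$\mathcal L\eta^m=H\eta^m+\Delta\big(I\eta^m+d^m\eta^m-e^m\big).\tag{12}$$
Taylor expansion of Eq. (2) shows that $I-P$ and $H-\Delta$ are $\mathcal O(|u^N|+1/N)$. Up to $\mathcal O(|u^N|^2+1/N)$, it also gives
$$I1=1-\tfrac\alpha2\Delta u^N,\qquad H1=-\alpha\Delta u^N.\tag{13}$$
Consequently,
$$\mathcal Lu^N=(1-\tfrac\alpha2)\Delta(1+P)u^N+\mathcal O\big(|u^N|^2+(1+|e^N|)/N\big).\tag{14}$$
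We will also use the summation by parts
$$\sum_{a>m}\frac{L\xi^a}a=z_m+u^N-u^m+\sum_{a>m}\frac{u^a}a+\mathcal O(1/m).\tag{15}$$

**Lemma 1.** *Under the assumptions of Theorem 2, outside a set of negligible $\pi$-probability,*
$$u^m=\mathcal O^*(m^{-1/2}),\qquad u^B=\mathcal O^*(|B|^{-1/2}),\qquad e^N=\mathcal O^*(1)$$
*for all levels $m$ and all short blocks $B$.*

The proof is in Appendix A. We call configurations satisfying these bounds *good*. All observables below are polynomially bounded in $N$, so the other configurations contribute negligibly to averages.

### C. Linearization

On good configurations,
$$\frac1{q+\eta^{a-1}}=\frac La\big(1-u^a+\mathcal O^*(1/a)\big).$$
Inserting this into $d^m$ produces sums $\sum_{a>m}(L\xi^a_x-1)u^a_y/a$. To bound them, cut the levels above $m$ into maximal short blocks, starting from the top, and freeze $u^a_y/a$ in each block. A block with top level $a$ contributes
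$$\mathcal O^*\big(a^{1/6}a^{-3/2}+a^{2/3}a^{-2}\big)=\mathcal O^*(a^{-4/3}).$$
The total is $\mathcal O^*(m^{-2/3})$. Equations (13) and (15) now yield
$$d^m=z_m+\delta^m+\mathcal O^*(m^{-2/3}),\qquad\delta^m=-\frac\alpha2z_m\Delta u^N+P(u^N-u^m)+\Delta\sum_{a>m}\frac{u^a}a.\tag{16}$$

Let $B$ be the maximal short block with top level $m$. Within it, $d^l-d^m=\mathcal O^*(m^{-2/3})$. Hence, with errors $\mathcal O^*(m^{-2/3})$,
$$\mathcal Lu^m=\Delta\big[(1+P+z_m)u^m-\tfrac\alpha2\Delta u^N-\alpha u^N+\delta^m\big],\tag{17}$$
$$\mathcal Lu^B=\Delta\big[(1+z_m)u^B-\alpha u^N+\delta^m\big].\tag{18}$$

### D. Computation of the profile

Fix $k\ne0$. Write $\lambda=\cos k$, $\nu=\nu_k$, $\hat f=\sum_xf_xe^{\mathrm ikx}$ and $\chi_m=\widehat{\xi^m}$. Define
$$v_m=\langle\chi_m\hat n^*\rangle,\qquad V_m=\frac1m\sum_{l\le m}v_l,$$
where the star denotes complex conjugation. Fourier inversion gives
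$$O_i=\frac NL-1+\frac1L\sum_{k\ne0}v_m.\tag{19}$$

**Lemma 2.** *(a) $v_{m+1}-v_m=\mathcal O^*(\sqrt N/m)$. (b) There is $0<\gamma<1/9$ such that $v_m=\mathcal O(N^{1/2-\gamma})$ for $m\le N^{1/9}$.*

The proof is in Appendix B. Below, $\simeq$ means equality up to $\mathcal O^*(N^{1/2}m^{-2/3})$. By (a), the average of $v_l$ over $B$ is $\simeq v_m$.

For any functions $f$ and $g$, stationarity implies
$$\langle f\mathcal Lg+g\mathcal Lf+\Gamma(f,g)\rangle=0,\tag{20}$$
where $\Gamma(f,g)$ is the sum over jumps of the rate times the product of the increments of $f$ and $g$. On good configurations, Eq. (14) gives
$$\mathcal L\hat n=-(1-\lambda)\nu\,\hat n+\mathcal O^*(1).\tag{21}$$

To compute $\Gamma(\chi_m,\hat n^*)$, consider a hop from $y+\epsilon$ to $y$ that sends another agent to $y+\epsilon'$. The product of increments is
$$(1-e^{\mathrm ik\epsilon})(e^{-\mathrm ik\epsilon'}-e^{-\mathrm ik\epsilon})\quad\text{or}\quad(e^{\mathrm ik\epsilon'}-1)(e^{-\mathrm ik\epsilon'}-e^{-\mathrm ik\epsilon}),$$
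according as level $m$ hops or is supplanted. Both average to $1-\lambda^2$ over the four choices of signs. Up to $\mathcal O^*(m^{-1/2})$, each choice has rate $1/4$ in the first case and, by Eq. (15), rate $z_m/4$ in the second. Thus
$$\Gamma(\chi_m,\hat n^*)=(1-\lambda^2)(1+z_m)+\mathcal O^*(m^{-1/2}).$$

Apply Eq. (20) with $g=\hat n^*$, first to $f=\hat u^m/L$ and then to $f=\hat u^B/L$. Divide by $1-\lambda$ and use $m^{-1}\sum_{l\le m}z_l=1+z_m+\mathcal O^*(1/m)$. This gives
$$(1+\lambda+\nu+z_m)V_m+\tfrac\alpha2(1-\lambda)V_N+Q_m\simeq(1+\lambda)(2+z_m),\tag{22}$$
$$(1+\nu+z_m)v_m+Q_m\simeq(1+\lambda)(1+z_m),\tag{23}$$
where
$$Q_m=\big[\lambda-\alpha+\tfrac\alpha2(1-\lambda)z_m\big]V_N-\lambda V_m-(1-\lambda)\sum_{a>m}\frac{V_a}a.$$

At $m=N$, Eq. (22) reads $2\nu V_N\simeq2(1+\lambda)$. Since $L$ is odd, $\lambda\ne-1$, and so $V_N\simeq\bar v:=1/(1-\alpha/2)$. Substituting $V_m=\bar v+W_m$ in Eq. (22), we get
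$$(1+\nu+z_m)W_m-(1-\lambda)\sum_{a>m}\frac{W_a}a\simeq\kappa z_m.\tag{24}$$
The continuous version of this equation is $(1+\nu+z)W-(1-\lambda)\int_0^zW=\kappa z$. Differentiation gives
$$(1+\nu+z)W'+\lambda W=\kappa,\qquad W(0)=0,$$
whose solution is $W(z)=\kappa\int_0^z\psi_k$. Replacing the integral by the sum costs $\mathcal O^*(1/m)$. Lemma A2, with $G_m$ proportional to $m^{-2/3}$, therefore gives $W_m\simeq W(z_m)$.

Subtracting Eq. (22) from Eq. (23), we obtain
$$(1+\nu+z_m)(v_m-V_m)\simeq\lambda W_m-\kappa\simeq-(1+\nu+z_m)W'(z_m).$$
Hence $v_m\simeq\bar v+W(z_m)-W'(z_m)$. With Eq. (19), this proves Eq. (10) and the pointwise bound on $r_i$.

Use that bound for $m>N^\gamma$ and Lemma 2(b) for $m\le N^\gamma$. The result is
$$N^{-1}\sum_ir_i^2=\mathcal O^*(N^{-\gamma/3})\to0 .$$
For $\kappa\neq0$, it follows that $\phi$ converges to the correlation of $\kappa F(Z)$ with $1-e^{-Z}$, where $Z$ is exponential with mean one. Integration by parts shows that $F(Z)$ has mean zero, which gives the formula in Eq. (11).

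Finally, $F'=L^{-1}\sum_k(\psi_k-\psi_k')$ is positive and decays no faster than a power. Thus $F$ is strictly increasing and is not affine in $e^{-z}$. Hence $0<\Phi<1$. ∎

## V. Concluding remarks

The order of the limits $p\to0$ and $N\to\infty$ matters. If $p\to0$ is taken first, the correlation is perfect for all but finitely many $\beta$ and changes sign at $\beta=0$. If $N\to\infty$ is taken first, under the assumptions of Theorem 2, the profile is the nonlinear function (9) and its direction is set by the sign of $L-K\beta$.

Three questions are not settled here.

1. We do not know whether the exceptional set in Theorem 1(a) contains a nonzero $\beta$.
2. For even $L$, a hop followed by supplanting conserves the population of each sublattice. The mode $k=\pi$ then needs a separate treatment.
3. For $\theta\ge\theta_*$, the mean-field equation (A1) has condensed fixed points, and we have not determined which state is selected. For odd $L\ge5$ this region contains the point $K\beta=L$.

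## Appendix A: Derivation of Lemma 1

### 1. Two deterministic lemmas

If $e^N$ is dropped from Eq. (12), the density $\rho=n/N$ has the limiting equation
$$\dot\rho_x=\frac12\sum_\pm\big[h_{x\pm1}(\rho_{x\pm2})-h_{x\pm1}(\rho_x)\big],\qquad h_y(r)=r\,\sigma\big(\theta(\rho_y-r)\big).\tag{A1}$$

**Lemma A1.** *For odd $L$ and $\theta<\theta_*$, solutions in the probability simplex converge to the uniform vector, uniformly in the initial condition.*

*Proof.* Let $r=\min_x\rho_x$, and let $r+\mu>r$ be another component. We claim that $h_y(r+\mu)>h_y(r)$ for every $y$. This is clear if $r=0$ or $\theta\le0$. Otherwise, the inequalities $\rho_y\ge r$ and $Lr+\mu\le1$, together with Eq. (8), give
$$\frac{h_y(r+\mu)}{h_y(r)}\ge\Big(1+\frac{L\mu}{1-\mu}\Big)\frac2{1+e^{\theta\mu}}>1.$$
Thus the minimum is nondecreasing in time.

If it is constant on an open time interval, every minimizing site $x$ has $\dot\rho_x=0$. Then $x\pm2$ are also minimizing, and so are all sites, because $L$ is odd. LaSalle's invariance principle gives convergence. Dini's theorem, applied to the minimum, makes it uniform. ∎

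By $\log t\ge2(t-1)/(t+1)$ for $t\ge1$, the function minimized in Eq. (8) is at least
$$\frac2{\mu+2/(2L-1)}+\frac2{2-\mu}\ge4-\frac2L.$$
It starts at $2L$ with negative slope and diverges as $\mu\to1$. This proves the stated bounds on $\theta_*$. When $\theta$ equals the value of this function at $\mu$, the vector $\rho_x=(1-\mu)/L+\mu\,\delta(x,0)$ is a fixed point. The threshold in Lemma A1 is therefore sharp.

**Lemma A2.** *Let $G_m>0$ be nonincreasing, with $\sum_{a>m}G_a/a\le AG_m$. Suppose that*
$$0\le U_m\le G_m+\frac A{1+z_m}\sum_{a>m}\frac{U_a}a\qquad(m_0\le m\le N).$$
*Then $U_m\le A'G_m$ in this range, where $A'=2e^{2A^3}$.*

*Proof.* Gronwall's inequality gives $U_m\le e^{Az_m}G_m$, which suffices when $z_m\le2A^2$. For the remaining $m$, downward induction gives $U_m\le(1+A'/2)G_m\le A'G_m$. ∎

### 2. Typical paths

Run the stationary process during $[0,N^2]$. Every coordinate of every $\eta^B$ has jumps of size at most one, and the total jump rate is at most $2N$.

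We use the following Bernstein inequality [10]. If a martingale starts at zero, has jumps bounded by one, and has predictable quadratic variation at most $V$, then its supremum exceeds $a$ with probability at most $\exp[-a^2/(2(a+V))]$.

For each integer $1\le V\le2N$, apply this to the martingale part of $\eta^B_y$, switched off whenever its jump rate exceeds $V$. Take a union bound over $B$, $y$, $V$ and the time intervals $[j,j+2]$. Outside a negligible event, we obtain the following property:

> On every time interval of length at most one during which $\eta^B_y$ jumps at rate at most $V$, its martingale increment is at most $\sqrt V\log^2N$ in modulus.

Call such paths *typical*. The rest of the proof is deterministic and uniform over typical paths.

### 3. Hops without supplanting are rare

We claim that
$$\sup_t\int_t^{t+1}|e^N|\,dt'=o(N).\tag{A2}$$
The argument of $\Delta$ in Eq. (12) equals $\sum_{l\le m}d^l\xi^l$ and is nonnegative. Hence, for $m\le m'\le N$,
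$$\begin{aligned}\mathcal L\eta^m_y&\ge e^N_y-2\eta^m_y-(q+\eta^m_y)d^m_y\\&\ge e^N_y-2\eta^m_y-(m'-m)-(N-m')\frac{q+\eta^m_y}{q+\eta^{m'}_y}.\end{aligned}\tag{A3}$$

Fix $y$ and take any sequence of typical paths and unit time windows, shifted to $[0,1]$. Drifts are $\mathcal O(N)$ and martingale increments are $o(N)$. Along a subsequence we therefore have uniform limits
$$r(s,t)=\lim\frac{\eta_y^{\lfloor sN\rfloor}(t)}N,\qquad S(t)=\lim\frac1N\int_0^te^N_y\,dt',$$
and both are Lipschitz. For almost every $t\in(0,1)$, the function $S$ and all $r(s,\cdot)$ with rational $s$ are differentiable.

At such a time, let $s_*=\max\{s:r(s,t)=0\}$. Choose rationals $0\le s\le s_*\le s'\le1$, with $s'>s_*$ unless $s_*=1$. Since $r(s,\cdot)$ has a minimum at $t$, its derivative there is zero. Moreover, either $r(s',t)>0$ or $s'=1$.

Integrate Eq. (A3) over $[t,t+h]$ with $m=\lfloor sN\rfloor$ and $m'=\lfloor s'N\rfloor$, and divide by $Nh$. Letting $N\to\infty$ and then $h\to0$ gives $0\ge S'(t)-(s'-s)$. Since $s'-s$ can be arbitrarily small, $S=0$. This proves Eq. (A2).

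By Eq. (12), every limit of $n/N$ on windows of fixed length now solves Eq. (A1). Lemma A1 gives
$$\sup_{N\le t\le N^2}|u^N(t)|=o(1).\tag{A4}$$

### 4. Descent through the levels

Let $\varepsilon_0\le1/2$ be a small constant. Suppose that, during $[t_0,N^2]$,
$$|u^a|\le\varepsilon_0\ \ (a\ge m_0),\qquad\int_t^{t+1}|e^N|\,dt'\le R,\tag{A5}$$
where $\log^7N\le R=o(N)$. Equations (A2) and (A4) provide this with $m_0=t_0=N$.

For $m\ge m_0$, Eq. (15) implies
$$d^m=z_m-Pu^m+\mathcal O(\Sigma_m),\qquad\Sigma_m=(1+z_m)|u^N|+\sum_{a>m}\frac{|u^a|}a+\frac1m.\tag{A6}$$
In Eq. (12), the term $-Pu^m$ cancels the corresponding term from $I\eta^m$. Thus
$$\mathcal Lu^m=(1+z_m)\Delta u^m+\mathcal O\big(|u^m|^2+\Sigma_m+|e^m|/m\big).\tag{A7}$$

On vectors of sum zero, both $-\Delta$ and $-(1-\alpha/2)\Delta(1+P)$ are bounded below by some $2\zeta>0$. We apply Duhamel's formula to Eqs. (14) and (A7) in the norm
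$$\|f\|=\sup_{t_0\le t\le N^2}\frac{|f(t)|}{1+Ne^{-\zeta(t-t_0)}}.$$
The contributions are bounded as follows.

- The initial value contributes $\mathcal O(1/N)$.
- Convolution with $e^{t(1+z_m)\Delta}$ has norm $\mathcal O(1/(1+z_m))$.
- The term $|e^m|/m$ contributes at most a constant times $\min\{1/(1+z_m),R/m\}$. We bound this minimum by the geometric mean.
- Under Eq. (A5), $\eta^m$ jumps at rate at most $m(2+|d^m|)=\mathcal O(m\log N)$. Integration by parts on unit time intervals bounds the martingale contribution by $\mathcal O(m^{-1/2}\log^3N)$.

Put
$$G_m=\sqrt{\frac R{m(1+z_m)}}+\frac{\log^3N}{\sqrt m}.$$
For small enough $\varepsilon_0$, the quadratic terms can be absorbed on the left. We obtain $\|u^N\|\le CG_N$ and then
$$\|u^m\|\le CG_m+\frac C{1+z_m}\sum_{a>m}\frac{\|u^a\|}a.$$
The sequence $G_m$ is nonincreasing. It satisfies the summability condition of Lemma A2 because $(1+z_m)/(1+z_a)\le1+\log(a/m)$ for $a\ge m$. Hence
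$$|u^m(t)|\le CG_m\qquad(m\ge m_0,\ t\ge t_0+\log^2N).\tag{A8}$$

For $m\ge R/4$ we have $G_m=o(1)$ and $|u^{m-1}-u^m|=o(1)$. We can therefore lower $m_0$ by one in Eq. (A5), at the cost of increasing $t_0$ by $\log^2N$. Repeat this until $m_0=\lceil R/4\rceil$. The definition of $e^N$ then gives
$$|e^N|\le m_0+\mathcal O(\log N)\le R/2.$$
As long as $R/2\ge\log^7N$, replace $R$ by $R/2$ and continue the descent.

After a total time $\mathcal O(N\log^2N)$, we have $R<2\log^7N$. Then $e^N=\mathcal O^*(1)$, and Eq. (A8) gives $u^m=\mathcal O^*(m^{-1/2})$. For the remaining levels $m<m_0=\mathcal O^*(1)$, this bound is trivial.

Finally, let $B$ be short with top level $m$. Equation (A6) and the bound $d^l\le e^N/q$ give $d^l=z_m+\mathcal O^*(m^{-1/2})$ for $l\in B$. Therefore
$$\mathcal Lu^B=(1+z_m)\Delta u^B+\mathcal O^*(m^{-1/2}),$$
and $\eta^B$ jumps at rate $\mathcal O^*(|B|)$. Duhamel's formula gives $u^B=\mathcal O^*(|B|^{-1/2})$ at time $N^2$. The configuration at that time has law $\pi$, which proves Lemma 1. ∎

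## Appendix B: Derivation of Lemma 2

By stationarity, the probability flux into a configuration is at most $2N$ times its probability. A process started just after a stationary jump is therefore good at any given time, apart from a negligible weight. We use this in both parts.

### 1. Adjacent levels

Apply Proposition 2 to levels $m$ and $m+1$, with $g=(\chi_m-\chi_{m+1})\hat n^*$. Since $w$ vanishes when these agents share a site,
$$w(\boldsymbol x)=\mathbb E'_{\boldsymbol x}\int_0^\tau g\,dt,$$
where $\tau$ is their first meeting time under $\mathcal L'$. Before $\tau$, this process can be coupled to agree with the original one.

All hopping rates lie in $[c_0,1]$ for a constant $c_0>0$. Under $\mathcal L'$, a jump moves at most one of the two agents. Supplanting has no preferred direction, so each move takes either direction with conditional probability at least $c_0/2$. The agents thus meet within $L$ moves with probability at least $(c_0/2)^L$. Moves occur at rate at least $4c_0$, so $\tau$ has an exponential tail, uniformly in $N$ and $\boldsymbol x$.

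We may therefore truncate the integral at time $\log^2N$. On good configurations, $g=\mathcal O^*(\sqrt N)$, and the factor $p/(1+ps)$ in Eq. (3) is $\mathcal O^*(1/m)$. This proves (a).

### 2. The lowest levels

Put $J=N^{1/9}$ and $\omega_a=(J/a)^{3/4}$. For two configurations that differ on a set $\mathcal S$ of levels, define
$$D=\min\Big\{1,\sum_{a\in\mathcal S}\omega_a\Big\}.$$

Couple two copies of the process as follows. An agent with the same position in both copies hops jointly at the smaller of its two rates, and the outcomes of rule 2 are coupled maximally. All other hops are unpaired.

We show that the drift of $D$ is at most $CD$ when both copies are good. We may assume $D<1$, so that every level in $\mathcal S$ exceeds $J$.

*Unpaired hops.* An unpaired hop of level $a$, with the supplanting that follows it, increases $D$ by at most $C\omega_a$ on average. This is immediate for $a\le J$. For $a>J$, each lower agent is chosen with probability at most $C/a$, and $\sum_{l<a}\omega_l\le4a\omega_a$.

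Levels in $\mathcal S$ hop at bounded rate. Every other level makes unpaired hops at rate $\mathcal O(|\mathcal S|/N)$. The total contribution is at most
$$C\sum_{a\in\mathcal S}\omega_a+\frac{C|\mathcal S|}N\sum_a\omega_a\le C'D.$$

*Paired hops.* Let $s_a$ be the number of levels in $\mathcal S$ below $a$. A paired hop of level $a$ separates the two copies of a given lower agent outside $\mathcal S$ with probability at most $Cs_a/a^2$. The total contribution is at most
$$C\sum_a\frac{s_a\omega_a}a=C\sum_{l\in\mathcal S}\sum_{a>l}\frac{\omega_a}a\le C'D.$$

Now let $m\le J$ and $f_t=e^{t\mathcal L}\chi_m$. The values of $\chi_m$ in two configurations differ by at most $2D$. From a good configuration, the sum over jumps of the rate times the distance $D$ covered is at most $C\sum_a\omega_a=\mathcal O(N^{1/3})$. Jumps of $\hat n$ are bounded. The coupling and Gronwall's inequality therefore give a constant $C_1\ge1$ such that
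$$|\langle\Gamma(f_t,\hat n^*)\rangle|\le Ce^{C_1t}N^{1/3}.$$

Set $Y(t)=\langle f_t\hat n^*\rangle$ and $\mu=(1-\lambda)\nu>0$. Equations (20) and (21) yield
$$Y'(t)=\mu Y(t)+\mathcal O(e^{C_1t}N^{1/3}).$$
Also, $Y(t)=\mathcal O^*(\sqrt N)$ because $|f_t|\le1$. Integrating up to $t=(\log N)/(12C_1)$ gives
$$v_m=Y(0)=\mathcal O^*\big(N^{1/2-\mu/(12C_1)}+N^{5/12}\big).$$
This proves (b). ∎
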